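\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{fact}[lem]{Fact}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[The diameter bound for Sasaki manifolds]
{A short proof of the diameter bound \\ for Sasaki manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short Riemannian proof of the diameter bound of Nitta and Sekiya for
complete Sasaki manifolds with positive transverse Ricci curvature, including its
Carnot--Carath\'eodory version. As an application of the method, we obtain a smaller
constant in dimension at least seven, which is asymptotically sharp as the dimension
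grows.
\end{abstract}

\section{Introduction}
A Riemannian manifold $(S,g)$ is \emph{Sasaki} when the cone over it is K\"ahler.
It then carries a contact form $\eta$, and the local quotients of $S$ by the Reeb
flow are K\"ahler as well. We write $g^T$ and $Ric^T$ for the metric and the Ricci
tensor of these quotients. On the contact distribution one has $Ric=Ric^T-2g$, so
Myers' theorem does not apply under the sole assumption that $Ric^T$ is positive.

Our aim is to give a simple proof of the following theorem.

\begin{mainthm}[Nitta--Sekiya \cite{NS}]\label{A}
If a complete Sasaki manifold $(S,g)$ of dimension $2n+1$ satisfies
$Ric^T\ge\tau g^T$ with a constant $\tau>0$, then
\[
\diam(S,g)\le 2\pi\sqrt{\frac{2n-1}{\tau}}.
\]
\end{mainthm}

The proof in \cite{NS} is sub-Riemannian, and it bounds the larger
Carnot--Carath\'eodory distance $d_D$. It relies on the Hamiltonian equation for
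normal geodesics, on the existence of minimizing normal geodesics \cite{St}, and on a
description of the fields tangent to variations through horizontal curves,
following \cite{RR}. The second variation is then evaluated on two kinds of test
fields by means of the curvature identities of $g$. We know of no other proof of this
constant under this hypothesis in all dimensions. Compactness goes back to Hasegawa
and Seino \cite{HS}, and three-dimensional diameter bounds to Rumin \cite{Ru} and
Hughen \cite{Hu}. Under the same hypothesis, Baudoin and Garofalo \cite{BGa} obtained a
larger constant from the heat semigroup, and Lee \cite{Lee} obtained a bound from
a matrix Riccati equation. The sharp bounds in \cite{ABR,BGKT} assume positivity of
the holomorphic sectional curvature or of the orthogonal Ricci curvature, and neither
follows from $Ric^T>0$.

We also bound $d_D$, but we use none of these tools. We stretch $g$ by a factor
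$\lambda$ in the Reeb direction and take an ordinary minimizing geodesic. For suitable
test fields, $\lambda$ drops out of the second variation, and what remains is the
inequality of Myers' proof \cite{My} for the transverse curvature. This bounds the
horizontal part of the velocity, while the Reeb part tends to zero as
$\lambda\to\infty$. The curvature of $g$ and of the stretched metrics is never
computed. Apart from the definition of the transverse K\"ahler structure, we quote
only the classical theorems of Hopf--Rinow and Chow.

Several ingredients are borrowed. The function $\sin2\pi t$, with a Reeb component
given by its primitive, is the test field of \cite{NS}. The use of stretched metrics
for comparison theorems, the vanishing of the Reeb velocity in the limit, and the
rotating frames of \eqref{frame} appear in the work of Baudoin, Grong, Kuwada and
Thalmaier \cite{BGKT}, which is the closest to ours in method; see also
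\cite{BGNT,Lee}. Our contribution is to combine them so that the second variation
takes a few lines and treats all directions at once.

A different choice of test functions in the same inequality gives the following
estimate, which we have not found in the literature.

\begin{mainthm}\label{B}
Under the assumptions of Theorem \ref{A},
\[
\diam(S,g)\le\diam(S,d_D)\le\pi\sqrt{\frac{2n+8}{\tau}}.
\]
\end{mainthm}

This agrees with the bound of Theorem \ref{A} for $n=2$ and improves it for $n\ge3$.
The unit sphere has $\tau=2n+2$ and diameter $\pi$, so $2n+8$ cannot be replaced by
any number below $2n+2$.

Section 2 collects the facts that we need. Theorem \ref{A} is proved in Section 3 and
Theorem \ref{B} in Section 4, and Section 5 contains some remarks. The application of
Theorem \ref{A} to the uniqueness of Sasaki--Einstein metrics in \cite{NS} is not
revisited.

\section{Brief review of transverse K\"ahler geometry}
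\subsection{Sasaki manifolds}
Manifolds are assumed connected, and our reference for this subsection is \cite{BG}.
The Reeb field $\xi$ of a Sasaki manifold $(S,g)$ is a unit Killing field. Set
$\eta=g(\xi,\cdot)$, $D=\ker\eta$ and $\Phi=\nabla\xi$. Then $D$ is a contact
distribution of rank $2n$, the skew-symmetric endomorphism $\Phi$ is a complex
structure on $D$, and
\[
\Phi\xi=0,\qquad d\eta(X,Y)=2g(\Phi X,Y).
\]
The flow $\varphi_r$ of $\xi$ preserves $g$ and $\eta$. When $g$ is complete, it is
defined for all $r\in\mathbb R$.

The manifold $S$ is covered by submersions $\pi_\alpha:U_\alpha\to V_\alpha$ onto
K\"ahler manifolds, with fibres tangent to $\xi$ and with holomorphic isometries as
transition maps. The differential of $\pi_\alpha$ identifies $(D,g,\Phi)$ with the
tangent bundle of $V_\alpha$, with its metric and complex structure. The Levi-Civita
connections of the $V_\alpha$ therefore define a connection $\nabla^T$ on $D$, for
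which $g|_D$ and $\Phi|_D$ are parallel. We denote their curvature by $R^T$, so that
$Ric^T(X,X)=\sum_i g(R^T(e_i,X)X,e_i)$ for an orthonormal basis $(e_i)$ of $D$.

\subsection{Families of curves}
For a smooth map $f(s,t)$ into $S$, write
\[
\partial_tf=u+y\,\xi,\qquad \partial_sf=v+z\,\xi\qquad(u,v\in D).
\]
From now on $\nabla_s$ and $\nabla_t$ denote covariant derivatives along $f$ with
respect to $\nabla^T$. Since $u$ and $v$ correspond to the partial derivatives of
$\pi_\alpha\circ f$, the usual rules in $V_\alpha$ give
\begin{equation}\label{horizontal}
\nabla_su=\nabla_tv,\qquad \nabla_s\nabla_tu=\nabla_t\nabla_tv+R^T(v,u)u .
\end{equation}
Taking the exterior derivative of $f^*\eta=z\,ds+y\,dt$ gives
\begin{equation}\label{vertical}
\partial_sy=\partial_tz+2g(\Phi v,u).
\end{equation}

\subsection{The Carnot--Carath\'eodory distance}
A piecewise smooth curve is \emph{horizontal} if it is tangent to $D$. Let $d_D(p,q)$
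be the infimum of the lengths of horizontal curves from $p$ to $q$. It is at least the
Riemannian distance. We use the contact case of Chow's theorem, which involves no
curvature assumption.

\begin{fact}[{Chow; see \cite[Chapter 2]{M}}]\label{chow}
Any two points of $S$ are joined by a horizontal curve, and $d_D$ is a distance that
induces the topology of $S$.
\end{fact}

\section{The diameter bound}
Throughout this section $(S,g)$ is a complete Sasaki manifold of dimension $2n+1$.
Theorem \ref{A} is contained in the following statement, also due to \cite{NS}.

\begin{thm}\label{main}
If $Ric^T\ge\tau g^T$ with $\tau>0$, then
$\diam(S,d_D)\le2\pi\sqrt{(2n-1)/\tau}$.
\end{thm}

\subsection{Geodesics of the stretched metrics}
For $\lambda\ge1$ put $g_\lambda=g+(\lambda-1)\,\eta\otimes\eta$. This metric is
complete, because $g_\lambda\ge g$. A curve $\gamma:[0,1]\to S$ with velocity
$u+y\xi$ has $g_\lambda$-energy
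\[
E_\lambda(\gamma)=\frac12\int_0^1\bigl(|u|^2+\lambda y^2\bigr)\,dt .
\]
By the Hopf--Rinow theorem, any two points are joined by a smooth curve that minimizes
$E_\lambda$ among piecewise smooth curves with the same endpoints. We call such a curve
a \emph{$\lambda$-minimizer}.

Let $f(s,t)$ be a family of curves with fixed endpoints, and put
$E(s)=E_\lambda(f(s,\cdot))$. By \eqref{horizontal}, \eqref{vertical} and integration
by parts,
\begin{equation}\label{first}
\begin{split}
E'(s)&=\int_0^1\Bigl\{g(\nabla_tv,u)
   +\lambda y\bigl(\partial_tz+2g(\Phi v,u)\bigr)\Bigr\}\,dt\\
&=-\int_0^1\Bigl\{g\bigl(v,\nabla_tu+2\lambda y\,\Phi u\bigr)
   +\lambda z\,\partial_ty\Bigr\}\,dt .
\end{split}
\end{equation}
Along a $\lambda$-minimizer, $y$ is therefore a constant $c$, and $u$ solves the linear
equation
\begin{equation}\label{frame}
\nabla_te+2\lambda c\,\Phi e=0
\end{equation}
for sections $e$ of $D$ along the curve. Since $\Phi$ is skew-symmetric, any two
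solutions of \eqref{frame} have constant inner product. Since $\Phi$ is parallel, it
maps solutions to solutions. In particular $|u|$ is constant, and so is $g(\Phi e,u)$
for every solution $e$.

\begin{lem}\label{limit}
If $|u|\le L$ for all $\lambda\ge1$ and all $\lambda$-minimizers, then
$\diam(S,d_D)\le L$.
\end{lem}

\begin{proof}
Join two given points $p,q$ by a horizontal curve $\sigma$ and by a
$\lambda$-minimizer $\gamma$, with velocity $u+c\xi$. Then
$\lambda c^2\le2E_\lambda(\gamma)\le2E_\lambda(\sigma)=2E_1(\sigma)$, so $c\to0$ as
$\lambda\to\infty$. The curve $t\mapsto\varphi_{-ct}(\gamma(t))$ has velocity
$d\varphi_{-ct}(u)$. It is thus a horizontal curve of length $|u|$ from $p$ to
$\varphi_{-c}(q)$, and
\[
d_D(p,q)\le L+d_D(\varphi_{-c}(q),q).
\]
By Fact \ref{chow}, the last term tends to $0$ as $\lambda\to\infty$.
\end{proof}

\subsection{The second variation}
\begin{prop}\label{index}
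Along a $\lambda$-minimizer $\gamma$, let $e$ be a solution of \eqref{frame} of unit
length. Let $h$ be a smooth function on $[0,1]$ with $h(0)=h(1)=0$, and suppose that
$\int_0^1h\,dt=0$ or that $g(\Phi e,u)=0$. Then
\[
\int_0^1h^2\,g(R^T(e,u)u,e)\,dt\le\int_0^1(h')^2\,dt .
\]
\end{prop}

\begin{proof}
Put
\[
v=he,\qquad z(t)=-2g(\Phi e,u)\int_0^th(r)\,dr .
\]
Both vanish at $t=0$ and $t=1$, so $f(s,t)=\exp_{\gamma(t)}\bigl(s(v+z\xi)\bigr)$ has
fixed endpoints. By \eqref{vertical}, this choice of $z$ gives $\partial_sy=0$ at
$s=0$, for all $t$.

Now differentiate \eqref{first} at $s=0$. There, $\nabla_tu+2\lambda y\Phi u$,
$\partial_ty$ and $\partial_sy$ all vanish identically in $t$, so \eqref{horizontal}
yields
\[
0\le E''(0)=-\int_0^1 g\Bigl(v,\ \nabla_t\bigl(\nabla_tv+2\lambda c\,\Phi v\bigr)
+R^T(v,u)u\Bigr)\,dt .
\]
By \eqref{frame} we have $\nabla_tv+2\lambda c\,\Phi v=h'e$. Since $|e|=1$, we have
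$g(he,\nabla_t(h'e))=hh''$. The integral of $-hh''$ equals that of $(h')^2$, and the
inequality follows.
\end{proof}

\subsection{A proof of Theorem \ref{main}}
Consider a $\lambda$-minimizer with $u\ne0$. Solving \eqref{frame} with orthonormal
initial values, we get an orthonormal frame $e_1=u/|u|$, $e_2=\Phi e_1$,
$e_3,\dots,e_{2n}$ of $D$ along it. The functions $K_i=g(R^T(e_i,u)u,e_i)$ satisfy
$K_1=0$, and hence
\begin{equation}\label{trace}
K_2+\dots+K_{2n}=Ric^T(u,u)\ge\tau|u|^2 .
\end{equation}
The function $h=\sin2\pi t$ has integral zero, so Proposition \ref{index} applies to
each of $e_2,\dots,e_{2n}$. Summing, we obtain
\[
\frac{\tau|u|^2}{2}\le\sum_{i=2}^{2n}\int_0^1K_i\sin^22\pi t\,dt\le(2n-1)\cdot2\pi^2 .
\]
Thus $|u|\le2\pi\sqrt{(2n-1)/\tau}$, which is also true when $u=0$. Lemma \ref{limit}
now gives Theorem \ref{main}, and with it Theorem \ref{A}. \qed

\section{A proof of Theorem \ref{B}}
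We keep the frame of the last subsection. For $i\ge3$ we have
$g(\Phi e_i,u)=-|u|\,g(e_i,e_2)=0$. Proposition \ref{index} therefore allows
$h=\sin\pi t$, and gives
\begin{equation}\label{perp}
\int_0^1K_i\sin^2\pi t\,dt\le\frac{\pi^2}{2}\qquad(3\le i\le2n).
\end{equation}
For $e_2$ we produce the same weight $\sin^2\pi t$ as the sum of the squares of two
functions,
\begin{align*}
a&=\sin\pi t\,\cos3\pi t=\tfrac12(\sin4\pi t-\sin2\pi t),\\
b&=\sin\pi t\,\sin3\pi t=\tfrac12(\cos2\pi t-\cos4\pi t).
\end{align*}
Each vanishes at $0$ and $1$ and has integral zero. Applying Proposition \ref{index}
with $h=a$ and with $h=b$ and adding, we find
\begin{equation}\label{hol}
\int_0^1K_2\sin^2\pi t\,dt
\le\int_0^1\bigl(\pi^2\cos^2\pi t+9\pi^2\sin^2\pi t\bigr)\,dt=5\pi^2 .
\end{equation}
By \eqref{trace}, \eqref{perp} and \eqref{hol},
\[
\frac{\tau|u|^2}{2}\le(2n-2)\frac{\pi^2}{2}+5\pi^2 ,
\]
that is, $|u|^2\le(2n+8)\pi^2/\tau$. Theorem \ref{B} follows from Lemma \ref{limit}.
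\qed

\section{Concluding remarks}
\begin{rem}
Proposition \ref{index} also recovers the sharp bounds of \cite{ABR,BGKT} mentioned in
the introduction. Let $\kappa>0$. If the transverse holomorphic sectional curvature is
at least $\kappa$, then $K_2\ge\kappa|u|^2$, and $h=\sin2\pi t$ gives
$\diam(S,d_D)\le2\pi/\sqrt\kappa$. (For the Riemannian diameter, see also
\cite[Theorem A.2]{Li}.) If $n\ge2$ and the transverse orthogonal Ricci curvature is at
least $(2n-2)\kappa$, then $K_3+\dots+K_{2n}\ge(2n-2)\kappa|u|^2$, and \eqref{perp}
gives $\diam(S,d_D)\le\pi/\sqrt\kappa$.
\end{rem}

\begin{rem}
Let $C_n$ be the least constant such that $Ric^T\ge\tau g^T$, $\tau>0$, implies
$\diam(S,d_D)\le\pi\sqrt{C_n/\tau}$ for complete Sasaki manifolds of dimension $2n+1$.
The unit sphere, Theorem \ref{main} and Theorem \ref{B} show that
\[
2n+2\le C_n\le\min\{8n-4,\ 2n+8\}.
\]
In particular $C_1=4$. We do not know the value of $C_n$ for $n\ge2$.
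\end{rem}

\end{document}
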